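\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Co}{\mathsf C_{\mathrm o}}
\newcommand{\Ce}{\mathsf C_{\mathrm e}}
\newcommand{\So}{\mathsf S_{\mathrm o}}
\newcommand{\Se}{\mathsf S_{\mathrm e}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the existence and stability of the ideal lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ideal flow of closed plane curves is the gradient flow of the squared $L^2$ norm of the derivative of curvature.
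Curves of turning number zero cannot become circular under this flow.
Andrews and Wheeler predicted that their shape is governed by a self-similarly expanding figure-eight, the ideal lemniscate, whose existence they left open.
We construct this curve and prove that it is asymptotically stable.
Perturbations need no symmetry, and only their curvature has to be close in $L^2$.
We also obtain expanders in every nonzero turning number.
All results hold for the gradient flows of the higher derivatives of curvature as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a smooth closed immersed curve in $\R^2=\mathbb C$, with arclength $s$, unit tangent $\tau$, unit normal $\nu=i\tau$ and curvature $k$. For an integer $m\ge1$ put
\[
E(\gamma)=\frac12\int(\partial_s^mk)^2\ds .
\]
The $L^2(\mathrm ds)$-gradient flow of $E$ is the evolution of order $2m+4$
\begin{equation}\label{eq:flow}
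\partial_t\gamma=K\nu,\qquad K=N_s+kT,
\end{equation}
where
\begin{equation}\label{eq:NT}
N=(-1)^{m+1}\partial_s^{2m+1}k,\qquad
T=-\frac12(\partial_s^mk)^2-\sum_{j=1}^m(-1)^j\,\partial_s^{m-j}k\;\partial_s^{m+j}k .
\end{equation}
For $m=1$ we have $K=k_{ssss}+k^2k_{ss}-\frac12kk_s^2$, and \eqref{eq:flow} is the \emph{ideal flow} of Andrews, McCoy, Wheeler and Wheeler \cite{AMWW20}. They proved that it exists for all time, and that it converges to a multiply-covered circle provided the length stays bounded. They verified the length bound for curves near such circles. McCoy and Wheeler \cite{McW26} have since proved stability of circles for general $m$.

An ideal flow of turning number zero cannot converge to a circle, so its length is unbounded. The natural candidates for its asymptotic shape are homothetic solutions. Since $K$ scales like length to the power $-(2m+3)$, a curve satisfying
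\begin{equation}\label{eq:profile}
K=\sigma\,\gamma\cdot\nu,\qquad\sigma>0,
\end{equation}
expands under \eqref{eq:flow} by the factor
\[
\Lambda(t)=\big(1+(2m+4)\sigma t\big)^{\frac1{2m+4}} .
\]
Such \emph{expanders} are the equilibria of the rescaled flow
\begin{equation}\label{eq:rescaled}
\partial_{\hat t}\eta\cdot\nu=K-\sigma\,\eta\cdot\nu,\qquad
\eta=\Lambda^{-1}\gamma,\quad \hat t=\sigma^{-1}\log\Lambda .
\end{equation}

For the free elastic flow ($m=0$), the lemniscate of Bernoulli is an explicit expander \cite{EGMWW15,MW25}. No explicit counterpart is known for the ideal flow. In \cite[Conjecture 1.4(c)]{AW26}, Andrews and Wheeler conjecture that the dynamically stable solutions of the ideal flow are the multiple covers of circles and of an \emph{ideal lemniscate}, that is, an expanding figure-eight. They point out that the existence of this curve has not been established. Our first theorem establishes it.

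For functions on $\R/2\pi\Z$ we write $\av f$ for the average and $\|f\|=\av{f^2}^{1/2}$. Let $\alpha_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

\begin{theorem}\label{thm:exist}
For every $m\ge1$ there is a smooth unit-speed closed curve $\gamma_*:\R/2\pi\Z\to\R^2$ of turning number zero that satisfies \eqref{eq:profile} for some $\sigma>0$. It is symmetric in both coordinate axes. Its only self-intersection is a transverse double point at the origin, and its curvature $k_*$ vanishes only there. Its tangent angle satisfies $\|\theta_*-\alpha_0\cos s\|\le0.061$.
\end{theorem}

Our main result is that this curve is stable. As in the work of Andrews and Wheeler on circles under the free elastic flow \cite{AW25}, the hypothesis involves no derivative of the curvature.

\begin{theorem}\label{thm:stable}
For every $m\ge1$ there are $\varepsilon,\delta>0$ with the following property. Let $\gamma_0:\R/2\pi\Z\to\R^2$ be a smooth unit-speed closed curve whose curvature $k_0$ satisfies
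\[
\|k_0-k_*\|\le\varepsilon .
\]
Then the solution of \eqref{eq:flow} starting from $\gamma_0$ exists for all time, and $\Lambda(t)^{-1}\gamma(\cdot,t)$ converges smoothly, up to reparametrisation, to a rotation of $\gamma_*$. More precisely, for large $t$ it is the normal graph over this limit of a function $u(\cdot,t)$ with
\[
\|u(\cdot,t)\|_{C^j}\le C(j,\gamma_0)\,t^{-\delta}\qquad\text{for every }j\ge0 .
\]
\end{theorem}

In particular, $\gamma_*$ is dynamically stable in the sense of \cite{AW26}. To our knowledge this is the first description of the asymptotic shape of any ideal flow of turning number zero.

The linear theory behind Theorem~\ref{thm:stable} also allows us to twist multiple covers of $\gamma_*$.

\begin{theorem}\label{thm:twist}
Let $m\ge1$ and $\omega\in\Z\setminus\{0\}$. For every sufficiently large integer $n$ there is a smooth closed solution of \eqref{eq:profile} with turning number $\omega$ and exactly $2n$ inflection points.
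\end{theorem}

Thus the length hypothesis in the convergence theorem of \cite{AMWW20} cannot be removed in any regular homotopy class, not even for $\omega=1$. The closest earlier result is \cite[Theorem 1.3]{AW26}, on epicyclic expanders. Those are assembled from many near-semicircles and so have large turning number.

We do not settle the whole of \cite[Conjecture 1.4(c)]. We prove nothing about the stability of the multiple covers of $\gamma_*$ or of the curves in Theorem~\ref{thm:twist}, and we do not claim that $\gamma_*$ is the only figure-eight expander.

The proof rests on an idea from \cite{AW25}, also used near circles in \cite{McW26}. One writes the linearised evolution of a square integral as a quadratic form and examines it in Fourier series. The condition that the curve closes up then controls harmonics on which the form by itself is too weak. Near a circle the form has constant coefficients. Here the base curve is not explicit, and the linearisation is not symmetric.

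We use the closing condition twice. For existence, it determines the first harmonic of the tangent angle, and the remaining harmonics are small enough for a fixed point argument. For stability, the closing condition and the invariances of the problem remove every harmonic of order at most two except one. That one is close to the variation produced by parallel curves, on which the form can be evaluated.

The use of the tangent angle subject to a closing constraint is classical; see \cite{LS85}. Our starting approximation $\theta=\alpha_0\cos s$ is one of the sine-generated curves of \cite{LL66}. The only numerical input is a short list of Bessel values, given in the Appendix.

\section{Construction of the lemniscate}

Write $\tau=e^{i\theta}$, so that $k=\theta_s$ and $N=A\theta$ with $A:=(-\partial_s^2)^{m+1}$. Set $p=\gamma\cdot\nu$ and $q=\gamma\cdot\tau$. Then
\begin{equation}\label{eq:pq}
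p_s=-kq,\qquad q_s=1+kp,\qquad\text{and so}\qquad\av{kp}=-1 .
\end{equation}

\begin{lemma}\label{lem:force}
On any smooth closed curve, the vector field $\cF=T\tau+N\nu$ satisfies
\begin{equation}\label{eq:force}
T_s=kN,\qquad \int T\ds=-(2m+1)E,\qquad \cF_s=K\nu .
\end{equation}
The first variation of $E$ along a vector field $Y$ is $-\int K\,Y\cdot\nu\ds$. In particular,
\begin{equation}\label{eq:noether}
\int Kp\ds=(2m+1)E,\qquad\int Kq\ds=0 .
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $T$ in \eqref{eq:NT} telescopes to $kN$, and this gives $\cF_s=K\nu$. Integrating each term of $T$ by parts gives $\int T\ds=-(2m+1)E$.

After adding a tangential field to $Y$, we may assume that $Y_s=\phi\nu+\beta\tau$ with $\beta$ constant. Then $\theta$ varies by $\phi$ and $\mathrm ds$ varies by $\beta\,\mathrm ds$. The variation of $E=\frac12\int(\partial_s^{m+1}\theta)^2\ds$ is therefore
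\[
\int N\phi\ds-(2m+1)\beta E=\int\cF\cdot Y_s\ds=-\int K\,Y\cdot\nu\ds .
\]
The choices $Y=\gamma$ and $Y=i\gamma$ give \eqref{eq:noether}.
\end{proof}

From now on curves have unit speed and length $2\pi$. Let $P_j$ be the orthogonal projection onto the span of $\cos js$ and $\sin js$, and let $P_{\ge j}=\sum_{l\ge j}P_l$. We split $L^2$ into four orthogonal classes:
\begin{itemize}
\item $\Co$ and $\Ce$ are spanned by $\cos js$, for odd and for even $j$ respectively;
\item $\So$ and $\Se$ are spanned by $\sin js$, for odd and for even $j$ respectively.
\end{itemize}
If $\av{\phi\nu}=0$, we write $Y^0$ for the primitive of $\phi\nu$ with mean zero. By Parseval's identity,
\begin{equation}\label{eq:wirt}
\|Y^0\|^2\le\tfrac14\|\phi\|^2+\tfrac34\|P_1(\phi\nu)\|^2\le\|\phi\|^2 .
\end{equation}

Put
\[
\mu=\frac{2m+1}3\in[1,3^{m-1}],\qquad
\mathcal B=\Big\{g\in\Co:\ P_1g=0,\ \|g\|\le\tfrac92\mu\Big\}.
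\]
For $g\in\mathcal B$ let $h=A^{-1}g=\sum_{j\ge3}a_j\cos js$. As $h$ only has frequencies $j\ge3$,
\begin{equation}\label{eq:h}
\|\partial_s^{m+1}h\|\le\tfrac12,\qquad\|h_{ssss}\|\le\tfrac92,\qquad\|h_s\|\le\tfrac16,\qquad\|h\|\le\tfrac1{18}.
\end{equation}
The Cauchy--Schwarz inequality and the bound for $h_{ssss}$ give
\begin{equation}\label{eq:hsup}
\sum|a_j|\le0.08,\qquad\sum j|a_j|\le0.25,\qquad\sum j^2|a_j|\le0.78 .
\end{equation}

\begin{lemma}\label{lem:close}
For each $g\in\mathcal B$ there is exactly one $\alpha$ with $|\alpha-\alpha_0|<0.035$ such that $\theta=\alpha\cos s+h$ satisfies $\av{\cos\theta}=0$. It depends continuously on $g$. Moreover $\|\theta-\alpha_0\cos s\|\le0.061$, and with $D:=\frac{2m+1}2\|\partial_s^mk\|^2$ we have
\begin{gather}
2.369<\alpha<2.44,\qquad\|k\|^2\le3.01,\qquad|k|\le2.7,\qquad D\le4.85\mu,\label{eq:k}\\
\|P_1\sin\theta\|\ge0.67,\qquad\|P_{\ge3}\sin\theta\|\le\tfrac12\|P_1\sin\theta\|,\qquad\|P_{\ge4}\cos\theta\|\le\tfrac13\|P_2\cos\theta\|,\label{eq:ratio}\\
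\sqrt2\,\|\cos\theta\cos s\|\le0.66,\qquad\sqrt2\,\|P_{\ge4}(\sin\theta\sin s)\|\le0.31 .\label{eq:low}
\end{gather}
\end{lemma}
\begin{proof}
Let $\theta_0=\alpha_0\cos s$. For $|\alpha-\alpha_0|\le0.035$,
\[
\|\theta-\theta_0\|^2\le\tfrac12(0.035)^2+18^{-2}<(0.061)^2 .
\]
We have $\av{\cos\theta_0}=0$ and $\av{\sin\theta_0\cos s}=J_1(\alpha_0)$. Taylor's theorem and \eqref{eq:bessel} give
\[
\big|\av{\cos\theta}+J_1(\alpha_0)(\alpha-\alpha_0)\big|\le\frac{0.283}{18}+\frac{(0.061)^2}2<0.0176<0.035\,J_1(\alpha_0).
\]
So $\av{\cos\theta}$ changes sign on this range of $\alpha$. Its $\alpha$-derivative is $-\av{\sin\theta\cos s}\le-J_1(\alpha_0)+0.061<0$. This proves existence, uniqueness and continuity of $\alpha$.

The bounds \eqref{eq:k} follow from \eqref{eq:h} and \eqref{eq:hsup}. Both $\|\sin\theta-\sin\theta_0\|$ and $\|\cos\theta-\cos\theta_0\|$ are at most $0.061$, so \eqref{eq:ratio} and \eqref{eq:low} follow from \eqref{eq:bessel}. For the middle inequality in \eqref{eq:ratio} we use the orthogonality of $P_1$ and $P_{\ge3}$:
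\[
\|P_{\ge3}\sin\theta\|-\tfrac12\|P_1\sin\theta\|\le0.283-\tfrac12(0.734)+\tfrac{\sqrt5}2(0.061)<0 .\qedhere
\]
\end{proof}

With $\theta$ as in Lemma~\ref{lem:close}, the curve $\gamma(s)=\int_0^se^{i\theta}$ is closed. The symmetry classes are
\[
\theta,\ \sin\theta\in\Co,\qquad\cos\theta\in\Ce,\qquad k,\ p,\ \operatorname{Im}\gamma\in\So,\qquad q,\ \operatorname{Re}\gamma\in\Se .
\]
Since $\gamma(0)=\gamma(\pi)=0$, we have $|\gamma|\le\pi/2$. In view of \eqref{eq:noether}, the only possible constant in \eqref{eq:profile} is
\[
\sigma:=D/\|p\|^2 .
\]
Let $\rho$ be the $L^2$ distance from $p$ to the line $\R k$. By \eqref{eq:pq},
\[
\|p\|^2=\|k\|^{-2}+\rho^2\ge2\rho/\|k\| .
\]
Hence
\begin{equation}\label{eq:sigma}
\frac1{\|p\|}\le\|k\|\le1.735,\qquad\sigma\le D\|k\|^2\le14.6\mu,\qquad\sigma\rho\le\tfrac12D\|k\|\le4.21\mu .
\end{equation}

The next lemma records how the closing condition controls the first harmonic of a variation of $\theta$.

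\begin{lemma}\label{lem:odd}
Let $\phi\in\Co$ satisfy $\av{\phi\sin\theta}=0$. Then $\av{\phi\nu}=0$, and with $v=Y^0\cdot\nu$,
\[
\|P_1\phi\|\le\tfrac12\|P_{\ge3}\phi\|,\qquad\|Y^0\|\le0.76\|\phi\|,\qquad|\av{pv}|\le\rho\|v\| .
\]
\end{lemma}
\begin{proof}
We have $\phi\nu=(-\phi\sin\theta,\phi\cos\theta)\in\Ce\times\Co$, so $\av{\phi\nu}=0$. The hypothesis gives
\[
\|P_1\phi\|\,\|P_1\sin\theta\|\le\|P_{\ge3}\phi\|\,\|P_{\ge3}\sin\theta\|,
\]
and the first inequality follows from \eqref{eq:ratio}. By \eqref{eq:low},
\[
\|P_1(\phi\nu)\|=\sqrt2\,|\av{\phi\cos\theta\cos s}|\le0.66\|\phi\|,
\]
and the second follows from \eqref{eq:wirt}. Finally $\av{kv}=\av{\tau_s\cdot Y^0}=-\av{\tau\cdot\phi\nu}=0$, which gives the third.
\end{proof}

\begin{proposition}\label{prop:exist}
There is $g\in\mathcal B$ for which $\gamma$ is smooth and $K=\sigma p$.
\end{proposition}
\begin{proof}
Let $g\in\mathcal B$. Since $p\nu\in\Se\times\So$, it has a periodic primitive $\tilde\cF\in\Ce\times\Co$ after multiplication by $\sigma$:
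\[
\tilde\cF_s=\sigma p\nu .
\]
This primitive is determined up to adding a multiple of $(1,0)$. Put $\tilde N=\tilde\cF\cdot\nu\in\Co$. Adding $(c,0)$ to $\tilde\cF$ changes $\tilde N$ by $-c\sin\theta$. By \eqref{eq:ratio} there is therefore a unique choice for which $P_1\tilde N=\alpha\cos s$. Define
\[
\Phi(g)=P_{\ge3}\tilde N .
\]
The map $\Phi$ is continuous on $\mathcal B\subset L^2$. Its image is bounded in $H^1$, hence precompact in $L^2$.

We claim that $\Phi(\mathcal B)\subset\mathcal B$. Let $\tilde g=\Phi(g)$, and choose $x\in\R$ so that $\phi=\tilde g+x\cos s$ is orthogonal to $\sin\theta$. By Lemma~\ref{lem:odd},
\[
\|x\cos s\|\le\tfrac12\|\tilde g\|,\qquad\|\phi\|\le\tfrac{\sqrt5}2\|\tilde g\| .
\]
Integration by parts gives $\av{\tilde N\phi}=\av{\tilde\cF\cdot Y^0_s}=-\sigma\av{pv}$. Using Lemma~\ref{lem:odd} and \eqref{eq:sigma},
\[
\|\tilde g\|^2=-\sigma\av{pv}-\alpha x\av{\cos^2s}
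\le\Big(4.21\mu\cdot0.76\cdot\frac{\sqrt5}2+\frac{2.44}{2\sqrt2}\Big)\|\tilde g\|\le4.45\mu\|\tilde g\| .
\]
This proves the claim. By Schauder's theorem, $\Phi$ has a fixed point $g$.

At the fixed point, $A\theta=\alpha\cos s+g=\tilde N$. So $\theta$ is smooth by bootstrapping, and $\tilde N=N$. Since $\tilde\cF_s$ is normal, $\tilde T=\tilde\cF\cdot\tau$ satisfies $\tilde T_s=kN=T_s$. Also
\[
\av{\tilde T}=-\av{\tilde\cF_s\cdot\gamma}=-\sigma\|p\|^2=-D=\av T .
\]
Hence $\tilde\cF=\cF$, and \eqref{eq:force} gives $K=\sigma p$.
\end{proof}

We fix such a curve and call it $\gamma_*$.

\section{The spectral gap}

In this section all geometric quantities belong to $\gamma_*$. Let $\cL u$ be the first variation of $K-\sigma p$ along $u\nu$. It is a linear differential operator with smooth coefficients and leading part $-(-\partial_s^2)^{m+2}$. Since $K-\sigma p$ vanishes on $\gamma_*$, its first variation along any field $Y$ is $\cL(Y\cdot\nu)$.

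Rotations, translations and dilations give
\begin{equation}\label{eq:trivial}
\cL q=0,\qquad\cL\sin\theta=-\sigma\sin\theta,\qquad\cL\cos\theta=-\sigma\cos\theta,\qquad\cL p=-(2m+4)\sigma p .
\end{equation}
Let $\cK$ be the span of these four functions. One of them lies in each symmetry class. The curve has the symmetries
\[
\gamma_*(-s)=-\gamma_*(s),\qquad\gamma_*(\pi-s)=-\overline{\gamma_*(s)} .
\]
So $\cL$ commutes with $s\mapsto-s$ and $s\mapsto\pi-s$, and it preserves each of the four classes.

Suppose that $v$ is smooth and $\av{kv}=0$. A \emph{lift} of $v$ is a field $Y=v\nu+w\tau$ with $w_s=kv$. It satisfies
\[
Y_s=\phi\nu,\qquad\phi:=v_s+kw .
\]
In particular the closing condition $\av{\phi\nu}=0$ holds, and $Y=Y^0+\av Y$.

\begin{lemma}\label{lem:form}
For any lift of $v$, the form $Q(v):=-\av{v\,\cL v}$ is given by
\begin{align}
Q(v)&=\|\partial_s^{m+1}\phi\|^2+\av{T\phi^2}+\sigma\av{v^2-\phi(pw+qv)}\label{eq:Q1}\\
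&=\|\partial_s^{m+1}\phi\|^2+\av{T\phi^2}+\sigma\av{w^2+\tfrac32q_sv^2}.\label{eq:Q2}
\end{align}
Moreover,
\begin{align}
\av{p\,\cL v}&=-(2m+3)\sigma\av{pv}+2\sigma\av{pq\phi},\label{eq:Lp}\\
\av{q\,\cL v}&=-\sigma\av{pw+qv+(p^2-q^2)\phi}.\label{eq:Lq}
\end{align}
\end{lemma}
\begin{proof}
Denote the first variation along $Y$ by a dot. It preserves $\mathrm ds$, so it commutes with $\partial_s$. We have
\[
\dot\theta=\phi,\qquad\dot\nu=-\phi\tau,\qquad\dot p=v-\phi q,\qquad\dot q=w+\phi p,\qquad\cL v=\dot K-\sigma(v-\phi q).
\]
Varying $\cF\cdot\nu=A\theta$ and $\cF_s=K\nu$ gives
\[
\dot\cF\cdot\nu=A\phi+T\phi,\qquad\dot\cF_s=\dot K\nu-\sigma p\phi\,\tau .
\]
Take the inner product of the second identity with $Y$ and integrate by parts:
\[
\av{\dot Kv}=-\av{\phi(A\phi+T\phi)}+\sigma\av{\phi pw}.
\]
This is \eqref{eq:Q1}. Next, $\phi=v_s+kw$, $w_s=kv$ and \eqref{eq:pq} give
\[
\av{\phi qv}=-\tfrac12\av{q_s(v^2+w^2)},\qquad
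\av{\phi pw}=\av{-\tfrac12q_sw^2+kp(w^2-v^2)} .
\]
Substituting $kp=q_s-1$ yields \eqref{eq:Q2}. Finally, varying the identities \eqref{eq:noether} gives
\[
\av{\dot Kp}+\sigma\av{p\dot p}=-(2m+1)\sigma\av{pv},\qquad\av{\dot Kq}+\sigma\av{p\dot q}=0 .
\]
These are \eqref{eq:Lp} and \eqref{eq:Lq}.
\end{proof}

We need bounds for $T$. From $N=\alpha\cos s+g$ we get $\|N\|\le4.82\mu$. The function $T+D\in\Ce$ has mean zero and derivative $kN$. Its frequencies are even, so
\[
\|T+D\|\le\tfrac12\|T_s\|,\qquad|T+D|\le\tfrac\pi{\sqrt{12}}\|T_s\| .
\]
Thus
\begin{equation}\label{eq:T}
\|T_s\|\le13.1\mu,\qquad\|T+D\|\le6.55\mu,\qquad T\ge-16.8\mu .
\end{equation}
Since $|pw+qv|\le|\gamma_*||Y|\le\frac\pi2|Y|$, formula \eqref{eq:Q1} and \eqref{eq:sigma} give
\begin{equation}\label{eq:crude}
Q(v)\ge\|\partial_s^{m+1}\phi\|^2+\sigma\|v\|^2-16.8\mu\|\phi\|^2-23\mu\|\phi\|\,\|Y\| .
\end{equation}

\begin{proposition}\label{prop:gap}
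If $u$ is smooth and orthogonal to $\cK$, then $-\av{u\,\cL u}\ge5\mu\|u\|^2$.
\end{proposition}
\begin{proof}
It is enough to treat each symmetry class separately.

\medskip\noindent\emph{1) The class $\So$, where $u\perp p$.}
By \eqref{eq:pq} there is a constant $c$ such that $v=u+cp$ satisfies $\av{kv}=0$. Then $c\|p\|^2=\av{pv}$ and $\|v\|^2=\|u\|^2+c^2\|p\|^2$.

Take the lift with $w\in\Se$. Then $\phi\in\Co$ and $Y\in\Se\times\So$, so $Y=Y^0$ and Lemma~\ref{lem:odd} applies. It gives
\[
\|\partial_s^{m+1}\phi\|^2\ge\tfrac45\,9^{m+1}\|\phi\|^2\ge64.8\mu^2\|\phi\|^2,\qquad\|v\|\le\|Y\|\le0.76\|\phi\|,\qquad|c|\,\|p\|^2\le\rho\|v\| .
\]
Since $\cL p$ is orthogonal to $u$, formula \eqref{eq:Lp} gives
\[
-\av{u\,\cL u}=Q(v)+c\av{p\,\cL v}=Q(v)-(2m+3)\sigma c^2\|p\|^2+2\sigma c\av{pq\phi}.
\]
By \eqref{eq:sigma} and $|q|\le\pi/2$,
\[
\sigma c^2\|p\|^2\le\frac{(\sigma\rho)^2}D\|v\|^2\le\frac{D\|k\|^2}4\|v\|^2\le2.15\mu\|\phi\|^2
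\]
and
\[
2\sigma|c\av{pq\phi}|\le\pi\,\frac{\sigma\rho}{\|p\|}\,\|v\|\,\|\phi\|\le17.5\mu\|\phi\|^2 .
\]
The term $\sigma\|v\|^2$ in \eqref{eq:crude} cancels one copy of $\sigma c^2\|p\|^2$, and $2m+2\le4\mu$. Therefore
\[
-\av{u\,\cL u}\ge(64.8-16.8-17.5-8.6-17.5)\mu^2\|\phi\|^2=4.4\mu^2\|\phi\|^2\ge5\mu\|u\|^2 .
\]

\medskip\noindent\emph{2) The class $\Se$, where $u\perp q$.}
In this class we take lifts with $w\in\So$, so that $\phi\in\Ce$ and $Y=Y^0$. The lift of $q$ is $i\gamma_*$, for which $\phi\equiv1$. So there is $c$ such that $v=u+cq$ has $\av\phi=0$. By \eqref{eq:wirt}, both $\|u\|$ and $|c|\,\|q\|$ are at most $\|v\|\le\|Y\|\le\|\phi\|$.

The closing condition $\av{\phi\cos\theta}=0$ and \eqref{eq:ratio} give $\|P_2\phi\|\le\frac13\|P_{\ge4}\phi\|$. Hence
\[
\|\partial_s^{m+1}\phi\|^2\ge\tfrac9{10}\,16^{m+1}\|\phi\|^2\ge230\mu\|\phi\|^2 .
\]
Also $\|p\|\le\|p_s\|\le2.7\|q\|$, so $\|\gamma_*\|\le2.88\|q\|$. By \eqref{eq:Lq},
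\[
|c\av{q\,\cL v}|\le\sigma|c|\,\|\gamma_*\|\big(\|Y\|+\tfrac\pi2\|\phi\|\big)\le109\mu\|\phi\|^2 .
\]
Together with \eqref{eq:crude}, this gives
\[
-\av{u\,\cL u}=Q(v)+c\av{q\,\cL v}\ge(230-16.8-23-109)\mu\|\phi\|^2\ge5\mu\|u\|^2 .
\]

\medskip\noindent\emph{3) The class $\Co$, where $u\perp\sin\theta$.}
Take $v=u$. Now $w\in\Ce$ is determined only up to a constant. Changing the constant adds a multiple of $k$ to $\phi\in\So$, so we can arrange that $P_1\phi=0$.

We have $Y=Y^0+(c,0)$ for some $c$, and so $v=Y^0\cdot\nu-c\sin\theta$. Since $v\perp\sin\theta$, it follows that $|c|\,\|\sin\theta\|\le\|Y^0\|\le\|\phi\|$. By \eqref{eq:ratio}, $\|Y\|\le1.8\|\phi\|$. Now \eqref{eq:crude} gives
\[
Q(u)\ge(81-16.8-41.4)\mu\|\phi\|^2\ge5\mu\|u\|^2 .
\]

\medskip\noindent\emph{4) The class $\Ce$, where $u\perp\cos\theta$.}
Take $v=u$ and $w\in\Co$, so that $\phi\in\Se$. Here the second harmonic of $\phi$ is unconstrained, and \eqref{eq:crude} is too weak. Put
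\[
a=\|P_2\phi\|,\qquad b=\|P_{\ge4}\phi\| .
\]

The constant function $1$ belongs to this class and is orthogonal to $\cos\theta$. Its lift is $\nu+\theta\tau$, and the corresponding variation of the angle is
\[
k\theta=-\frac{\alpha^2}2\sin2s-\frac\alpha2\sum_{j\ge3}a_j\big((j+1)\sin(j+1)s+(j-1)\sin(j-1)s\big)+hh_s .
\]
By \eqref{eq:h}, \eqref{eq:hsup} and \eqref{eq:k},
\begin{align*}
\|P_2(k\theta)\|&\ge\frac{(2.369)^2}{2\sqrt2}-\frac{2.44}{18}-\frac{0.08}6>1.835,\\
\|P_{\ge4}(k\theta)\|&\le\frac{2.44}2\Big(\frac4{81}+\frac4{625}\Big)\frac92+\frac{0.08}6<0.32 .
\end{align*}
Write $v=c+v'$, where $c$ is chosen so that $\phi'=\phi-c\,k\theta$ has $P_2\phi'=0$. Then
\[
|c|\le0.545a,\qquad\|\phi'\|\le b+0.32|c| .
\]

Let $Z$ be the primitive of $\phi'\nu\in\So\times\Se$ with mean zero. By \eqref{eq:low},
\[
\|P_1(\phi'\nu)\|=\sqrt2\,|\av{\phi'\sin\theta\sin s}|\le0.31\|\phi'\|,
\]
so $\|Z\|\le0.57\|\phi'\|$ by \eqref{eq:wirt}. The function $v'$ differs from $Z\cdot\nu$ by a multiple of $\cos\theta$, and it is orthogonal to $\cos\theta$. Hence $\|v'\|\le\|Z\|$, and
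\begin{equation}\label{eq:vprime}
\|v'\|\le0.1a+0.57b,\qquad\|u\|\le0.645a+0.57b .
\end{equation}

We now estimate the three terms of \eqref{eq:Q2}. The first is at least $\mu(16a^2+256b^2)$.

For the second, $(P_2\phi)^2=a^2(1-\cos4s)$ and $|\av{T\cos4s}|\le\|T_s\|/(4\sqrt2)$. So \eqref{eq:T} gives
\begin{align*}
\av{T\phi^2}&\ge-\Big(D+\frac{\|T_s\|}{4\sqrt2}\Big)a^2-2\sqrt2\,\|T+D\|\,ab-16.8\mu b^2\\
&\ge-\mu\big(7.2a^2+18.6ab+16.8b^2\big).
\end{align*}

For the third, \eqref{eq:pq} gives $\|q_s\|^2=\|kp\|^2-1\le\frac14\|kp\|^4$. Therefore
\[
\sigma\|q_s\|\le\tfrac12(2.7)^2D\le17.7\mu,\qquad q_s\ge1-2.7\cdot\tfrac\pi2>-3.25 .
\]
The term $c^2\av{q_s}$ vanishes. Using \eqref{eq:vprime},
\begin{align*}
\sigma\av{w^2+\tfrac32q_sv^2}&\ge3\sigma c\av{q_sv'}+\tfrac32\sigma\av{q_sv'^2}
\ge-\mu\big(29a\|v'\|+72\|v'\|^2\big)\\
&\ge-\mu\big(3.7a^2+25ab+24b^2\big).
\end{align*}
Adding the three estimates,
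\[
Q(u)\ge\mu\big(5.1a^2-43.6ab+215b^2\big)\ge5\mu(0.645a+0.57b)^2\ge5\mu\|u\|^2 .
\]
The middle inequality holds because the form $3a^2-47.3ab+213b^2$ is positive definite.
\end{proof}

\begin{corollary}\label{cor:spec}
Zero is an algebraically simple eigenvalue of $\cL$, with eigenfunction $q$. The rest of the spectrum lies in $\{\operatorname{Re}z\le-\sigma/3\}$.
\end{corollary}
\begin{proof}
The operator $\cL$ has compact resolvent, so its spectrum consists of eigenvalues. Suppose that $\cL u-zu\in\cK\otimes\mathbb C$, and let $u^\perp$ be the component of $u$ orthogonal to $\cK$. Since $\cK$ is invariant, Proposition~\ref{prop:gap} applied to real and imaginary parts gives
\[
\operatorname{Re}z\,\av{|u^\perp|^2}=\operatorname{Re}\av{\overline{u^\perp}\,\cL u^\perp}\le-5\mu\av{|u^\perp|^2}.
\]
By \eqref{eq:sigma}, $5\mu\ge\sigma/3$. So every generalised eigenfunction with $\operatorname{Re}z>-\sigma/3$ lies in $\cK\otimes\mathbb C$. On that space $\cL$ is diagonalised by \eqref{eq:trivial}.
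\end{proof}

\section{Control of the derivatives of curvature}

We next show that closeness of the curvature in $L^2$ improves to smooth closeness after a short time. The method is the interpolation technique of Dziuk, Kuwert and Sch\"atzle \cite{DKS02}. We use the standard facts that \eqref{eq:flow} has a unique smooth solution for a short time, and that this solution continues as long as the length, its reciprocal and all derivatives of curvature stay bounded.

Let $\gamma$ solve \eqref{eq:flow}, with length $2\pi\ell(t)$ and $\ell(0)=1$. Parametrise $\gamma/\ell$ by arclength, and introduce the time $r$ by $\mathrm dr=\ell^{-(2m+4)}\mathrm dt$ and $r(0)=0$. In this section $k$ and $K$ refer to $\gamma/\ell$. For a suitable motion of the point $s=0$,
\begin{equation}\label{eq:keq}
k_r=K_{ss}+(kW)_s,\qquad W_s=kK-\av{kK},\qquad\av W=0,\qquad(\log\ell)_r=-\av{kK}.
\end{equation}
By \eqref{eq:pq}, $k_*$ is a stationary solution, with $W_*=\sigma q$. Put $f=k-k_*$.

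\begin{lemma}\label{lem:smooth}
There are constants $\varepsilon_0,C_j>0$, depending only on $m$ and $j$, with the following property. If $\|f(0)\|\le\varepsilon_0$, then the solution exists for $0\le r\le1$, and $\|\partial_s^jf(1)\|\le C_j\|f(0)\|$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Let $J=j+m+2$. We claim that, as long as $\|f\|\le1$,
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dr}\|\partial_s^jf\|^2\le-\|\partial_s^Jf\|^2+C\|f\|^2 .
\end{equation}
Subtract the equation for $k_*$ from \eqref{eq:keq} and pair with $(-1)^j\partial_s^{2j}f$. The leading term is $-\|\partial_s^Jf\|^2$.

The nonlocal terms are $(fW)_s$ and $(k_*(W-W_*))_s$. In the first, $W$ appears undifferentiated only in
\[
\av{W\,\partial_s^jf\,\partial_s^{j+1}f}=-\tfrac12\av{W_s(\partial_s^jf)^2}.
\]
The second contributes $\pm\av{\Psi\,(W-W_*)_s}$, where $\Psi$ is a primitive of the mean-free part of $k_*\partial_s^{2j+1}f$. This $\Psi$ is a linear differential expression in $f$ of order $2j$, plus a term $\Psi_0$ with $\|\Psi_0\|_{H^i}\le C_i\|f\|_{H^i}$ for all $i\ge0$. We count $\Psi_0$ as a factor $f$.

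Every remaining term is then an average, or a product of two averages, of monomials in $f$ and its derivatives with fixed smooth coefficients. Consider such a term, with $d$ factors of $f$ and $I$ derivatives in total. We have $d\ge2$. The homogeneity of \eqref{eq:keq} gives $I+d\le2J+2$, with strict inequality when $d=2$. After integration by parts no factor carries more than $J$ derivatives. The H\"older and Gagliardo--Nirenberg inequalities bound the term by
\[
C\|f\|^{d-\beta}\|f\|_{H^J}^\beta,\qquad\beta=\frac{I+d/2-1}J<2 .
\]
Young's inequality and $\|f\|\le1$ now give \eqref{eq:energy}.

The case $j=0$ shows that $\|f(r)\|\le C\|f(0)\|<1$ for $r\le1$, if $\varepsilon_0$ is small. The other cases then bound all derivatives of $k$, and \eqref{eq:keq} bounds $\log\ell$. So the solution exists up to $r=1$. Finally, for each $n$, \eqref{eq:energy} gives by telescoping
\[
\frac{\mathrm d}{\mathrm dr}\sum_{i=0}^n\frac{r^i}{i!}\,\|\partial_s^{i(m+2)}f\|^2\le C\|f\|^2\le C\|f(0)\|^2 .
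\]
Integrating over $[0,1]$ and interpolating completes the proof.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Proposition~\ref{prop:exist} and Lemma~\ref{lem:close} give everything except the shape of $\gamma_*$. Since $|\sin js|\le j|\sin s|$, the bounds \eqref{eq:hsup} give
\[
|k_*+\alpha\sin s|\le0.78|\sin s| .
\]
So $k_*$ vanishes only at $s=0$ and $s=\pi$, and both zeros are simple.

On $[0,\pi/2]$ the angle $\theta_*$ decreases strictly from $\theta_*(0)\in(\pi/2,\pi)$ to $0$. Hence $\operatorname{Im}\gamma_*$ increases strictly there. The function $\operatorname{Re}\gamma_*$ first decreases and then increases, and it vanishes at both ends. So this arc is embedded, and its interior lies in the open second quadrant. The other three quarters of $\gamma_*$ are its reflections in the coordinate axes. The only double point is therefore $\gamma_*(0)=\gamma_*(\pi)=0$. The tangent angles there are $\pm\theta_*(0)$, so the crossing is transverse.
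\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For normal graphs $\eta=\gamma_*+u\nu_*$, the rescaled flow \eqref{eq:rescaled} becomes
\begin{equation}\label{eq:graph}
u_{\hat t}=\frac{(K-\sigma p)[\gamma_*+u\nu_*]}{\nu\cdot\nu_*}.
\end{equation}
This is a quasilinear parabolic equation of order $2m+4$. Its linearisation at $u=0$ is $\cL$.

We use the generalised principle of linearised stability of Pr\"uss, Simonett and Zacher \cite[Theorem 2.1]{PSZ09}. It concerns quasilinear equations whose coefficients are $C^1$ on the trace space and whose principal part has maximal $L^{\mathsf p}$-regularity. Its hypotheses at an equilibrium are:
\begin{itemize}
\item the nearby equilibria form a $C^1$ manifold, whose tangent space is the kernel of the linearisation;
\item zero is a semisimple eigenvalue of the linearisation;
\item the rest of the spectrum lies in the open left half-plane.
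\end{itemize}
Its conclusion is that every solution starting sufficiently close in the trace space exists for all time, stays close, and converges exponentially to an equilibrium.

We apply this with base space $L^{\mathsf p}$ and domain $W^{2m+4,\mathsf p}$, where $\mathsf p>2m+5$. The trace space then embeds in a H\"older space $C^{2m+3,\beta}$, so the regularity hypotheses hold. The spectral hypotheses are Corollary~\ref{cor:spec}. The rotations of $\gamma_*$ form a curve of equilibria tangent to $q$. The kernel of $\cL$ is one-dimensional, so Lyapunov--Schmidt reduction shows that there are no other equilibria nearby.

Thus every solution of \eqref{eq:graph} with $u(0)$ small in $C^{2m+4}$ converges exponentially in $\hat t$ to a rotation of $\gamma_*$. Schauder estimates bound all derivatives of $u$ for $\hat t\ge1$. By interpolation the convergence holds in every $C^j$, at any fixed smaller rate.

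Now let $\gamma_0$ be as in the theorem, with $\varepsilon$ small. By Lemma~\ref{lem:smooth} there are a time $t_1$ and a similarity $S$, with dilation factor $1/\ell(t_1)$, such that $S\gamma(\cdot,t_1)$ is a normal graph over $\gamma_*$ that is small in $C^{2m+4}$. The family $S\gamma$ solves \eqref{eq:flow} in the time variable
\[
t'=\ell(t_1)^{-(2m+4)}(t-t_1).
\]
So $\gamma$ exists for all time, and $\Lambda(t')^{-1}S\gamma$ converges to a rotation of $\gamma_*$ like a negative power of $\Lambda(t')$. Finally, $\ell(t_1)\Lambda(t')/\Lambda(t)=1+O(1/t)$, and the translation in $S$ contributes $O(1/\Lambda(t))$ after rescaling. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
For small $\kappa\in\R$ and small $2\pi$-periodic $u$ with $u(\pi-s)=u(s)$, consider the curve
\[
\eta_{\kappa,u}(s)=e^{i\kappa(s-\pi/2)}\big(\gamma_*(s)+u(s)\nu_*(s)\big),\qquad s\in\R .
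\]
It satisfies
\[
\eta_{\kappa,u}(s+2\pi)=e^{2\pi i\kappa}\eta_{\kappa,u}(s),\qquad\eta_{\kappa,u}(\pi-s)=-\overline{\eta_{\kappa,u}(s)} .
\]
Hence $G(\kappa,u)=(K-\sigma p)[\eta_{\kappa,u}]$ is $2\pi$-periodic and even under $s\mapsto\pi-s$.

The map $G$ is smooth from a neighbourhood of $(0,0)$ in $\R\times C^{2m+4,1/2}$ to $C^{0,1/2}$, both spaces being restricted to this symmetry. We have $G(0,0)=0$ and $D_uG(0,0)=\cL$. The functions with this symmetry are those in $\So\oplus\Ce$, and $q$ is not among them. So $D_uG(0,0)$ is invertible by Corollary~\ref{cor:spec}. The implicit function theorem gives solutions $u_\kappa$ of $G(\kappa,u_\kappa)=0$ with $u_\kappa\to0$ as $\kappa\to0$. They are smooth by ODE regularity.

Take $\kappa=\omega/n$ with $n$ large. The curve closes on $\R/2\pi n\Z$. Its tangent is $e^{i\kappa(s-\pi/2)}$ times a periodic vector field close to the tangent of $\gamma_*$, so its turning number is $\kappa n=\omega$. Its curvature is $C^1$-close to $k_*$, and so has exactly two zeros in each of the $n$ periods.
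\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We collect the numerical facts used in Lemma~\ref{lem:close}. Write $J_j=J_j(\alpha_0)$. Rounded to four decimal places,
\[
J_1=0.5191,\quad J_2=0.4318,\quad J_3=0.1990,\quad J_4=0.0647,\quad J_5=0.0164,\quad J_6=0.0034 .
\]
These follow from the tabulated values $\alpha_0=2.4048256\ldots$ and $J_1=0.5191475\ldots$, together with $J_0=0$ and the recurrence $J_{j+1}=2jJ_j/\alpha_0-J_{j-1}$. The bound $|J_j|\le(\alpha_0/2)^j/j!$ gives $\sum_{j\ge7}|J_j|<0.001$.

For $\theta_0=\alpha_0\cos s$, the Jacobi--Anger expansion yields
\begin{align*}
\sin\theta_0&=2J_1\cos s-2J_3\cos3s+2J_5\cos5s-\cdots,\\
\cos\theta_0&=-2J_2\cos2s+2J_4\cos4s-2J_6\cos6s+\cdots,\\
\cos\theta_0\cos s&=-J_2\cos s-(J_2-J_4)\cos3s+(J_4-J_6)\cos5s-\cdots,\\
\sin\theta_0\sin s&=(J_1+J_3)\sin2s-(J_3+J_5)\sin4s+(J_5+J_7)\sin6s-\cdots .
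\end{align*}
By Parseval's identity,
\begin{equation}\label{eq:bessel}
\begin{aligned}
\|P_1\sin\theta_0\|&>0.734,&\|P_{\ge3}\sin\theta_0\|&<0.283,&\sqrt2\,\|\cos\theta_0\cos s\|&<0.571,\\
\|P_2\cos\theta_0\|&>0.610,&\quad\|P_{\ge4}\cos\theta_0\|&<0.092,&\quad\sqrt2\,\|P_{\ge4}(\sin\theta_0\sin s)\|&<0.217 .
\end{aligned}
\end{equation}

\end{document}
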